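\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{\mathrm t_{\mathrm{mix}}}
\newcommand{\wmix}{\mathrm w_{\mathrm{mix}}}
\newcommand{\dtv}{\mathrm d_{\mathrm{tv}}}
\newcommand{\cp}{C_{\mathrm P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}

\title{The sharp cutoff window for log-concave sampling}
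\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the product condition, the log-concave Langevin dynamics started from a point is known to have a mixing window of width $O(\eps^{-1}\sqrt{\cp\tmix})$, where $\eps$ is the precision and $\cp$ the Poincar\'e constant of the target. We find the optimal form of this estimate: the width is at most $(1+o(1))\,\Phi^{-1}(1-\eps)\sqrt{2\cp\tmix}$, and the logistic distribution achieves equality. The bound has a non-asymptotic version that allows random initializations and also covers the Proximal Sampler and the unadjusted Langevin algorithm. Its proof alternates Wang's Harnack inequality and exponential concentration over dyadic scales. For the Langevin dynamics in a non-convex potential, a separate argument sharpens the recent local product bound of Pedrotti and Salez, replacing the local Poincar\'e constant by its geometric mean with $\cp$.
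\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how gradual the convergence of a sampling algorithm can be, given its mixing time and the Poincar\'e constant of its equilibrium law. Except in Theorem~\ref{th:nonconvex} and its proof, the target is a probability measure $\pi(\dd x)=e^{-V(x)}\dd x$ with $V\in C^2(\R^d)$ convex. The Poincar\'e constant $\cp(\mu)$ of a probability measure $\mu$ is the best constant in
\[
\Var_\mu(f)\le \cp(\mu)\int|\nabla f|^2\,\dd\mu\qquad(f\text{ smooth}).
\]
It is finite for log-concave measures and zero for Dirac masses. We write $\Phi$ for the standard normal distribution function and $z_u:=\Phi^{-1}(1-u)$, so that $z_u\le\sqrt{2\log(1/u)}$. The letter $K$ denotes a universal constant, which may change from line to line.

\subsection{The Langevin dynamics}

Our first process is the diffusion
\[
\dd X_t=-\nabla V(X_t)\,\dd t+\sqrt2\,\dd B_t,\qquad X_0\sim\mu_0 .
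\]
Let $(P_t)$ be its semigroup and $\mu_t=\mu_0P_t$. The distance $\dtv(t):=\TV(\mu_t,\pi)$ is right-continuous and decreases to zero. The mixing time and the width of the mixing window are
\[
\tmix(\eps):=\min\{t:\dtv(t)\le\eps\},\qquad \wmix(\eps):=\tmix(\eps)-\tmix(1-\eps),
\]
the latter for $\eps<1/2$. A sequence of processes has \emph{cutoff} if $\wmix(\eps)=o(\tmix(\eps))$ for every such $\eps$.

\subsection{The Proximal Sampler and Langevin Monte Carlo}

Fix a step size $h>0$, and let $\gamma_{x,\sigma}$ be the Gaussian law with mean $x$ and covariance $\sigma I_d$. One iteration of the \emph{Proximal Sampler} \cite{LST} applies the forward kernel $x\mapsto\gamma_{x,h}$ and then the backward kernel
\begin{equation}\label{eq:backward}
Q^V(y,\dd x)\ \propto\ \exp\Big(-V(x)-\frac{|x-y|^2}{2h}\Big)\dd x .
\end{equation}
This chain leaves $\pi$ invariant.

The \emph{Langevin Monte Carlo} algorithm (LMC), or unadjusted Langevin algorithm, has kernel $x\mapsto\gamma_{x-h\nabla V(x),2h}$. For this chain we assume that $\nabla^2V\preccurlyeq(2/h)I_d$ and that there is an invariant law with finite Poincar\'e constant. In statements about LMC, $\pi$ denotes that invariant law and not $e^{-V}$.

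To treat the three processes together, \emph{we let one iteration last $h$ units of time}. The time set is thus $\T=\{0,h,2h,\dots\}$ for the two chains. For the diffusion we put $\T=[0,\infty)$ and $h=0$. The notation $P_t,\mu_t,\tmix,\wmix$ is used in all three cases, and iteration counts are obtained by dividing by $h$.

\subsection{Main results}

Set $C:=\cp(\pi)\vee h$. Salez \cite{Sal25} proved that the Langevin dynamics started from a point has cutoff under the \emph{product condition} $\tmix/C\to\infty$. Pedrotti and Salez \cite{PS25} gave a second proof, based on a transport inequality, which also applies to the Proximal Sampler. Up to the numerical constant, their two main theorems read
\begin{equation}\label{eq:old}
\wmix(\eps)\le\frac K\eps\Big(\sqrt{C\,\tmix(1-\eps)}+C+\sqrt{C\,\cp(\mu_0)}\Big).
\end{equation}
Pedrotti \cite{Ped26} extended that method to log-Lipschitz perturbations of strongly log-concave targets and to more general initial laws. More recently, Pedrotti and Salez \cite[Theorem 1 and Remark 2]{PS26} proved a bound valid for general continuous-time Markov processes. For the Langevin dynamics it states that
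\begin{equation}\label{eq:local}
\wmix(\eps)\le\frac32\,C_\star\log\frac1\eps,\qquad
C_\star:=\cp(\pi)\vee\sup_{\tmix(1-\eps)\le t\le\tmix(\eps)}\cp(\mu_t).
\end{equation}
Here the dependence on $\eps$ is logarithmic. However, $C_\star$ can be of order $\tmix$ for a log-concave target, and then \eqref{eq:local} does not detect cutoff.

Our main result replaces the factor $K/\eps$ in the leading term of \eqref{eq:old} by its best possible value.

\begin{theorem}[Mixing window]\label{th:main}
For each of the three processes, any initialization $\mu_0$, any $\eps\in(0,\frac12)$ and any $\delta\in(0,1]$,
\[
\wmix(\eps)\le(1+\delta)(z_\eps+\delta)\sqrt{2C\,\tmix(1-\eps)}
+K\Big(\frac C\delta+\sqrt{C\,\cp(\mu_0)}\Big)\log\frac1{\delta\eps}.
\]
\end{theorem}

The choice $\delta=1$ gives
\begin{equation}\label{eq:simple}
\wmix(\eps)\le K\sqrt{C\,\tmix(1-\eps)\log\frac1\eps}+K\Big(C+\sqrt{C\,\cp(\mu_0)}\Big)\log\frac1\eps ,
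\end{equation}
which improves each term of \eqref{eq:old}. We have not tried to make $K$ small, so the explicit constants of \cite{PS25} may be preferable for moderate values of the parameters. Asymptotically, the proof shows that the transition to equilibrium is at least as steep as a specific Gaussian curve.

\begin{corollary}[Gaussian bound on the profile]\label{co:profile}
Consider a sequence of such processes, indexed by $n$, and set $T:=\tmix(1/2)$. If $C+\cp(\mu_0)=o(T)$, then for all $0<\beta<\alpha<1$,
\[
\limsup_{n\to\infty}\frac{\tmix(\beta)-\tmix(\alpha)}{\sqrt{CT}}\le\frac{\Phi^{-1}(\alpha)-\Phi^{-1}(\beta)}{\sqrt2}.
\]
Moreover, $\tmix(1-\eps_n)/\tmix(\eps_n)\to1$ whenever $\mu_0$ is a Dirac mass, $\eps_n<1/2$ and $\log(1/\eps_n)=o(T/C)$.
\end{corollary}

For comparison, \eqref{eq:old} yields the last conclusion only when $1/\eps_n=o(\sqrt{T/C})$. The next result shows that Corollary~\ref{co:profile} is attained by a fixed smooth target on the line.

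\begin{theorem}[Optimality]\label{th:sharp}
Let $\pi(\dd x)=e^{-x}(1+e^{-x})^{-2}\dd x$ be the logistic law. Run the Langevin dynamics, or the Proximal Sampler with a fixed step size, from $X_0=n+\sqrt n\,Y$, where $Y$ is a fixed real random variable. If $t_n\in\T$ and $(t_n-n)/\sqrt n\to c\in\R$, then
\[
\dtv(t_n)\xrightarrow[n\to\infty]{}\PP(Y+\sqrt2\,Z>c),
\]
where $Z$ is standard normal and independent of $Y$.
\end{theorem}

The logistic law has $\cp(\pi)=4$ \cite{BBC}, so $C=4$ when $h\le4$. Taking $Y=0$ then gives equality in Corollary~\ref{co:profile} for all $\alpha,\beta$. In particular,
\[
\wmix(\eps)\sim z_\eps\sqrt{2C\,\tmix(1-\eps)}.
\]
The other two terms of \eqref{eq:simple} also have the right order. If $Y/b$ is logistic, then $\wmix(\eps)/\sqrt{C\,\cp(\mu_0)}$ tends to $\frac12\log\frac{1-\eps}\eps$ as $n\to\infty$ and then $b\to\infty$. For the standard Ornstein--Uhlenbeck process started at $1$, we have $C=1$, $\tmix(1-\eps)\to0$ and $\wmix(\eps)\sim\log(1/\eps)$ as $\eps\to0$. We make no claim of optimality for LMC, or when $h>\cp(\pi)$.

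\begin{remark}[Large steps]\label{rk:large}
Suppose that the Proximal Sampler starts from a point, and let $k:=\tmix(1-\eps)/h$. When $h\gg\cp(\pi)$, the bound \eqref{eq:old} gives a window of $O(\sqrt k)$ iterations. Our proof improves this order as well:
\[
\frac{\wmix(\eps)}h\le K\bigg(\sqrt{\frac{k\,\cp(\pi)}h\log\frac1\eps}+\Big(1+\frac{\cp(\pi)}h\Big)\log\frac1\eps+\log(1+k)\bigg).
\]
\end{remark}

Without convexity, we can still improve \eqref{eq:local} for the diffusion.

\begin{theorem}[Non-convex potentials]\label{th:nonconvex}
Let $\pi=e^{-V}\dd x$ be any probability measure with $V\in C^2(\R^d)$, and let $\eps\in(0,\frac12)$. From any initialization, the Langevin dynamics satisfies
\[
\wmix(\eps)\le35\sqrt{\cp(\pi)\,C_\star}\,\log\frac4\eps,
\]
where $C_\star$ is defined in \eqref{eq:local}.
\end{theorem}

Up to a universal factor, this is smaller than \eqref{eq:local} by $\sqrt{\cp(\pi)/C_\star}\le1$. The same geometric mean, with a polynomial dependence on $1/\eps$, follows from the varentropy method (see \cite{Sal25} and \cite[Lemma 5.4]{SalNotes}). The new point is to obtain it together with the logarithm. Unlike \eqref{eq:local}, Theorem~\ref{th:nonconvex} uses the chain rule and says nothing about jump processes.

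We finally describe the tool behind Theorem~\ref{th:main}. A Markov kernel $Q$ satisfies \emph{Wang's Harnack inequality} with parameter $\sigma>0$ if, for all $p>1$, all $x,y\in\R^d$ and all bounded Borel $g\ge0$,
\begin{equation}\label{eq:H}
\big(Qg(x)\big)^p\le Q(g^p)(y)\,\exp\Big(\frac p{p-1}\,\frac{|x-y|^2}{2\sigma}\Big).
\end{equation}
Write $A^r:=\{x:\dist(x,A)<r\}$. The next theorem says that the set of starting points which have not yet mixed moves away from the bulk of $\pi$ at speed at least $2/\sqrt{\cp(\pi)}$, to first order. Neither reversibility nor log-concavity of $\pi$ is assumed.

\begin{theorem}[Ballistic regularization]\label{th:ballistic}
Let $(P_t)_{t\in\T}$ be a Markov semigroup on $\R^d$ with invariant law $\pi$, such that $P_t$ satisfies \eqref{eq:H} with $\sigma=2t$ for every $t\in\T\setminus\{0\}$. Let $C$ be any positive number with $C\ge\cp(\pi)$, and set
\[
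\mathcal T(w,\eta):=w+K_0\bigg(\sqrt{Cw\log\frac1\eta}+(C+h)\log\frac1\eta+h\log\Big(1+\frac wC\Big)\bigg),
\]
where $K_0$ is a suitable universal constant. For all $R>0$ and $\eta\in(0,\frac12]$, there is $s\in\T$ with $s\le\mathcal T(R\sqrt C/2,\eta)$ such that every Borel $g\colon\R^d\to[0,1]$ satisfies
\[
\pi\big(\{P_sg>\pi(g)+\eta\}^R\big)\le\eta .
\]
\end{theorem}

The idea is the following. A set at distance $r$ from the bulk has mass at most about $e^{-L}$, with $L=2r/\sqrt C$. By \eqref{eq:H}, the points from which such a set is likely to be occupied at time $s$ lie at distance about $2\sqrt{sL}$ or more from the bulk. Hence the distance doubles in time $r\sqrt C/2$, and summing over dyadic scales gives $R\sqrt C/2$.

The scheme of playing concentration at the start of the window against a regularization estimate is due to \cite{PS25}, where the entropy estimate of \cite{BGL01} is applied once. Combining Harnack inequalities with concentration is also classical in the study of functional inequalities \cite{Wang,Led}. What we add is the iteration over scales, which loses nothing in the leading constant.

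\section{Proofs}

\subsection{Ballistic regularization}

We work under the assumptions of Theorem~\ref{th:ballistic}. By mollification, $\Var_\mu(f)\le\cp(\mu)\,\mu(v)$ whenever $f$ is bounded and Lipschitz, $v$ is bounded and continuous, and $|\nabla f|^2\le v$ Lebesgue-almost everywhere. The first lemma is classical \cite{AS,BoL}. We include the proof because the exact exponential rate matters.

\begin{lemma}[Exponential concentration]\label{lm:conc}
Suppose that $\cp(\mu)\le4$. For every bounded $1$-Lipschitz $F$ and every $\theta\in(0,1)$,
\begin{equation}\label{eq:laplace}
\int e^{\theta(F-\mu(F))}\dd\mu\le(1-\theta^2)^{-2}.
\end{equation}
Consequently, if $r>1$ and $\mu(A^r)\le\frac12$, then $\mu(A)\le e^3r^2e^{-r}$.
\end{lemma}

\begin{proof}
Call $\Lambda(\theta)$ the integral in \eqref{eq:laplace}. The Poincar\'e inequality for $e^{\theta F/2}$ gives $\Lambda(\theta)\le(1-\theta^2)^{-1}\Lambda(\theta/2)^2$. We iterate, using $\Lambda(2^{-j}\theta)^{2^j}\to1$ and $1-4^{-j}\theta^2\ge(1-\theta^2)^{4^{-j}}$, to get
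\[
\Lambda(\theta)\le\prod_{j\ge0}(1-4^{-j}\theta^2)^{-2^j}\le(1-\theta^2)^{-2}.
\]
For the second claim, take $F=(r-\dist(\cdot,A))_+$. It vanishes outside $A^r$, so $\mu(F)^2\le\frac12\mu(F^2)$ by Cauchy--Schwarz. Therefore $\mu(F)^2\le\Var_\mu(F)\le4$. Since $F=r$ on $A$, \eqref{eq:laplace} gives $\mu(A)\le e^{2-\theta r}(1-\theta)^{-2}$. Choose $\theta=1-1/r$.
\end{proof}

\begin{lemma}[Consequences of the Harnack inequality]\label{lm:harnack}
Let $s\in\T\setminus\{0\}$.
\begin{enumerate}
\item[(i)] For every Borel $g\colon\R^d\to[0,1]$, the function $P_sg$ is $(2s)^{-1/2}$-Lipschitz, and
\[
\Var_\pi(P_sg)\le(1+2s/C)^{-1}\Var_\pi(g).
\]
\item[(ii)] For every Borel set $A$ and all $\ell,r>0$,
\[
\pi\big(\{P_s\one_A>e^{-\ell}\}^r\big)\le\pi(A)\exp\bigg(\Big(\sqrt\ell+\frac r{2\sqrt s}\Big)^2\bigg).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $v:=P_s(g^2)-(P_sg)^2\le1$. For $x\ne y$, let $m:=P_sg(x)-P_sg(y)$ and $E:=e^{|x-y|^2/(2s)}$. Applying \eqref{eq:H} with $p=2$ to $|g-P_sg(y)+c|$ gives $(m+c)^2\le E(v(y)+c^2)$ for every real $c$. The choice $c=m/(E-1)$ yields $m^2\le(E-1)v(y)$. Thus $P_sg$ is Lipschitz, with $|\nabla P_sg|^2\le v/(2s)$ almost everywhere. The same argument applies to $g^2$, so $v$ is continuous. By the Poincar\'e inequality and the invariance of $\pi$,
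\[
\Var_\pi(P_sg)\le\frac C{2s}\,\pi(v)=\frac C{2s}\big(\Var_\pi(g)-\Var_\pi(P_sg)\big).
\]

(ii) If $P_s\one_A(x)>e^{-\ell}$ and $|x-y|<r$, then \eqref{eq:H} gives
\[
P_s\one_A(y)\ge\exp\Big(-p\ell-\frac p{p-1}\frac{r^2}{4s}\Big).
\]
For $p=1+r/(2\sqrt{s\ell})$, the exponent equals $-(\sqrt\ell+r/(2\sqrt s))^2$. Integrate in $y$ and use $\pi(P_s\one_A)=\pi(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ballistic}]
The statement is unchanged if lengths are divided by $\sqrt C/2$ and times by $C/4$. We may therefore assume that $C=4$, so that $R\sqrt C/2=R$. Let $\lceil t\rceil_\T\le t+h$ be the smallest element of $\T$ that is at least $t$. Define
\[
r_j:=2^{-j}R,\qquad\ell_j:=\log\frac{2^{j+1}}\eta,\qquad J:=\min\{j\ge0:r_{j+1}<100\,\ell_j\}.
\]
Then $1<\ell_j\le(j+1)\ell_0$, $\sum_{j\ge0}e^{-\ell_j}=\eta$, $r_J<200\,\ell_J$ and $J\le\log_2(1+R)$. Consider the times
\begin{align*}
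s_{J+1}&:=\lceil2\ell_{J+1}+5\ell_J\rceil\,\lceil4\rceil_\T,\qquad s_J:=\lceil10^4\ell_J\rceil_\T,\\
s_j&:=\bigg\lceil\frac{r_{j+1}^2}{(\sqrt{r_{j+1}}-3\sqrt{\ell_j})^2}\bigg\rceil_\T\qquad(0\le j<J),
\end{align*}
and let $s:=s_0+\dots+s_{J+1}$. This time does not depend on $g$. Given $g$, define
\[
A_{J+1}:=\{P_{s_{J+1}}g>\pi(g)+e^{-\ell_{J+1}}\},\qquad
A_j:=\{P_{s_j}\one_{A_{j+1}}>e^{-\ell_j}\}\quad(0\le j\le J).
\]
We have $P_{s_{J+1}}g\le\pi(g)+e^{-\ell_{J+1}}+\one_{A_{J+1}}$ and $P_{s_j}\one_{A_{j+1}}\le e^{-\ell_j}+\one_{A_j}$. Chaining these inequalities gives $P_sg\le\pi(g)+\eta+\one_{A_0}$, and hence $\{P_sg>\pi(g)+\eta\}\subseteq A_0$. The conclusion on $P_sg$ is therefore implied by the case $j=0$ of
\begin{equation}\label{eq:induction}
\pi\big(A_j^{r_j}\big)\le e^{-\ell_j}\qquad(0\le j\le J),
\end{equation}
which we prove by downward induction.

\emph{The case $j=J$.} By Lemma~\ref{lm:harnack}(i), each application of $P_{\lceil4\rceil_\T}$ divides the variance by at least $3>e$. Chebyshev's inequality then gives $\pi(A_{J+1})\le e^{-5\ell_J}$. Since $r_J/(2\sqrt{s_J})\le\sqrt{\ell_J}$, Lemma~\ref{lm:harnack}(ii) yields $\pi(A_J^{r_J})\le e^{-5\ell_J+4\ell_J}$.

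\emph{From $j+1$ to $j$.} Write $r=r_{j+1}$ and $\ell=\ell_j$, so that $r\ge100\,\ell$ and $r_j=2r$. The induction hypothesis and Lemma~\ref{lm:conc} give $\pi(A_{j+1})\le e^3r^2e^{-r}$. Since $r/\sqrt{s_j}\le\sqrt r-3\sqrt\ell$, Lemma~\ref{lm:harnack}(ii) gives
\[
\log\pi(A_j^{2r})\le3+2\log r-r+(\sqrt r-2\sqrt\ell)^2=3+2\log r-4\sqrt{r\ell}+4\ell .
\]
This is at most $-\ell$, because $3+2\log r\le2\sqrt r\le2\sqrt{r\ell}$ and $5\ell\le\frac12\sqrt{r\ell}$. Thus \eqref{eq:induction} holds.

It remains to bound $s$. As $(1-3x)^{-2}\le1+11x$ on $[0,\frac1{10}]$, we have $s_j\le r_{j+1}+11\sqrt{r_{j+1}\ell_j}+h$ for $j<J$. Also, $s_J+s_{J+1}\le K(1+h)(\ell_0+J)$. Summing,
\[
s\le R+K\sqrt{R\ell_0}+K(1+h)(\ell_0+J).
\]
We conclude using $\ell_0\le2\log(1/\eta)$ and $J\le\log_2(1+R)\le K\sqrt R$.
\end{proof}

\subsection{Cutoff for the Langevin dynamics}\label{sec:LD}

To turn Theorem~\ref{th:ballistic} into a window estimate, we use Gromov's separation distance \cite{Gro},
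\[
\Sep(\mu;u,v):=\sup\{\dist(A,B):\mu(A)\ge u,\ \mu(B)\ge v\}\qquad(0<u,v<1).
\]
It is finite for every probability measure on $\R^d$, by tightness.

\begin{lemma}[From separation to mixing]\label{lm:window}
In the setting of Theorem~\ref{th:ballistic}, let $0<\beta<\alpha<1$, $0<\eta<(1-\alpha)\wedge\beta$ and $t:=\tmix(\alpha)$. Then
\[
\tmix(\beta)-\tmix(\alpha)\le\mathcal T\Big(\frac{\sqrt C}2\Sep(\mu_t;1-\alpha-\eta,\beta-\eta),\ \eta\Big).
\]
\end{lemma}

\begin{proof}
Let $R$ exceed this separation distance, and let $s$ be given by Theorem~\ref{th:ballistic}. For a Borel $g\colon\R^d\to[0,1]$, put $A:=\{P_sg>\pi(g)+\eta\}$ and $B:=\R^d\setminus A^R$. Then
\[
\mu_t(B)\ge\pi(B)-\alpha\ge1-\alpha-\eta\qquad\text{and}\qquad\dist(A,B)\ge R .
\]
By the choice of $R$, this forces $\mu_t(A)<\beta-\eta$. Hence
\[
\mu_{t+s}(g)=\mu_t(P_sg)\le\pi(g)+\eta+\mu_t(A)\le\pi(g)+\beta .
\]
As $g$ is arbitrary, $\dtv(t+s)\le\beta$. Finally, let $R$ decrease to the separation distance.
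\end{proof}

We now bound the separation distance of $\mu_t$. Let $I:=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$, and let $\mathcal A$ be the set of $C^1$ functions $\R^d\to[0,1]$ with bounded gradient. Call a kernel $Q$ \emph{$\sigma$-regular} if it has the following three properties.
\begin{itemize}
\item[(C)] For all $x,y$, the laws $Q(x,\cdot)$ and $Q(y,\cdot)$ admit a coupling $(X,Y)$ with $|X-Y|\le|x-y|$ almost surely.
\item[(H)] The Harnack inequality \eqref{eq:H} holds.
\item[(B)] Bobkov's inequality $I(Qg)\le Q\sqrt{I(g)^2+\sigma|\nabla g|^2}$ holds for all $g\in\mathcal A$.
\end{itemize}
Property (B) is the functional form of Gaussian isoperimetry \cite{Bob,BaL}. It implies that, for every Borel set $A$ and every $r>0$,
\begin{equation}\label{eq:iso}
Q(x,A^r)\ge\Phi\Big(\Phi^{-1}(Q(x,A))+\frac r{\sqrt\sigma}\Big).
\end{equation}

For the Langevin dynamics in a convex potential, $P_t$ is $2t$-regular. Indeed, (C) follows by driving two solutions with the same Brownian motion, (H) is due to Wang \cite{Wang}, and (B) is due to Bakry and Ledoux \cite{BaL}; see also \cite[Sections 5.6 and 8.5]{BGL14}. \emph{The rest of this subsection applies to any semigroup with invariant law $\pi$ such that $P_t$ is $2t$-regular for all $t\in\T\setminus\{0\}$.}

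\begin{lemma}[Separation estimates]\label{lm:sep}
For every $\eta\in(0,1)$,
\begin{equation}\label{eq:sep0}
\Sep(\mu_0;\eta,\eta)\le2\sqrt{\cp(\mu_0)}\,\log(2/\eta).
\end{equation}
Moreover, if $u,v>0$ and $u+v+2\eta<1$, then for all $t\in\T$,
\begin{equation}\label{eq:sept}
\Sep(\mu_t;u+\eta,v+\eta)\le\Sep(\mu_0;\eta,\eta)+\sqrt{2t}\,(z_u+z_v).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:sep0}, scaling reduces us to proving the bound $4\log(2/\eta)$ when $\cp(\mu_0)\le4$. Let $\rho=\dist(A,B)$ and $F=\dist(\cdot,A)\wedge\rho$. Multiplying the inequalities \eqref{eq:laplace} for $F$ and $-F$, with $\theta=\frac12$, gives $\mu_0(A)\mu_0(B)e^{\rho/2}\le4$. This is the required bound.

For \eqref{eq:sept}, note that $z_u+z_v>0$, so the case $t=0$ is trivial. Let $t>0$, $\mu_t(A)\ge u+\eta$ and $\mu_t(B)\ge v+\eta$. The sets $\{P_t\one_A\ge u\}$ and $\{P_t\one_B\ge v\}$ both have $\mu_0$-mass at least $\eta$. Given $\rho>\Sep(\mu_0;\eta,\eta)$, we can thus find $x,y$ such that
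\[
|x-y|<\rho,\qquad P_t(x,A)\ge u,\qquad P_t(y,B)\ge v .
\]
By (C), $P_t(x,B^\rho)\ge v$. By \eqref{eq:iso}, $P_t(x,A^r)>\Phi(z_v)=1-v$ as soon as $r>\sqrt{2t}(z_u+z_v)$. Hence $A^r$ meets $B^\rho$, and $\dist(A,B)\le r+\rho$.
\end{proof}

Combining the last two lemmas, we obtain, for $0<\beta<\alpha<1$ and $0<2\eta<(1-\alpha)\wedge\beta$,
\begin{equation}\label{eq:master}
\begin{gathered}
\tmix(\beta)-\tmix(\alpha)\le\mathcal T(w,\eta),\qquad\text{where}\\
w:=\sqrt{\frac{C\,\tmix(\alpha)}2}\,\big(z_{1-\alpha-2\eta}+z_{\beta-2\eta}\big)+\sqrt{C\,\cp(\mu_0)}\,\log\frac2\eta .
\end{gathered}
\end{equation}
If we do not use \eqref{eq:sep0}, the last term is replaced by $\frac12\sqrt C\Sep(\mu_0;\eta,\eta)$. In that form, the estimate is meaningful even when $\cp(\mu_0)=\infty$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $C=\cp(\pi)\vee h$. Then $h\log(1+w/C)\le\sqrt{Cw}$, so that
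\begin{equation}\label{eq:amgm}
\mathcal T(w,\eta)\le w+K\Big(\sqrt{Cw\log\tfrac1\eta}+C\log\tfrac1\eta\Big)\le(1+\delta)w+\frac{KC}\delta\log\frac1\eta .
\end{equation}
Apply \eqref{eq:master} with $\alpha=1-\eps$, $\beta=\eps$ and $\eta=\delta\eps/8$. The function $u\mapsto z_u$ has derivative $-1/I(u)$, and $I(u)\ge u/2$ on $(0,\frac12]$ by concavity of $I$. Therefore $z_{\eps-2\eta}\le z_\eps+4\eta/(\eps-2\eta)\le z_\eps+\delta$, and
\[
w\le(z_\eps+\delta)\sqrt{2C\,\tmix(1-\eps)}+\sqrt{C\,\cp(\mu_0)}\,\log\frac{16}{\delta\eps}.
\]
Insert this in \eqref{eq:amgm} and use $\delta\eps\le\frac12$ to absorb the numerical factors in the logarithms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:profile}]
Fix a small $\eta$. With $\alpha=\frac12$, \eqref{eq:master} and \eqref{eq:amgm} show that $\tmix(\beta)\le(1+o(1))T$ for each $\beta<\frac12$, and hence for each $\beta\in(0,1)$. For general $\alpha$ and $\beta$, the same two estimates now bound the upper limit in the statement by $(z_{1-\alpha-2\eta}+z_{\beta-2\eta})/\sqrt2$. Letting $\eta\to0$ proves the first claim. The second follows from \eqref{eq:simple}, since $\tmix(1-\eps_n)\le T\le\tmix(\eps_n)$.
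\end{proof}

\subsection{Cutoff for the Proximal Sampler and Langevin Monte Carlo}

To extend the above proofs to the two chains, we only need to check that $P_{kh}$ is $2kh$-regular. The next two lemmas adapt known arguments. Property (C) for $Q^V$ is contained in \cite{KMP} and is used in \cite{Ped26}. The composition of Harnack inequalities through an intermediate point follows Altschuler and Chewi \cite{AC}, and the composition of (B) is Bobkov's tensorization argument \cite{Bob}.

\begin{lemma}[One step]\label{lm:step}
For every convex $V\in C^2(\R^d)$, including $V=0$, the kernel $Q^V$ of \eqref{eq:backward} is $h$-regular and maps $\mathcal A$ into itself.
\end{lemma}

\begin{proof}
Each measure $Q^V(y,\cdot)$ has a potential with Hessian at least $I_d/h$. It therefore satisfies Bobkov's inequality with constant $h$ \cite{BaL}, which is (B), and its covariance matrix is at most $hI_d$ \cite{BrL}.

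For (C), run the Langevin diffusions $U$ and $U'$ with targets $Q^V(x,\cdot)$ and $Q^V(y,\cdot)$, from the same point and with the same noise. Convexity of $V$ gives
\[
\frac12\frac{\dd}{\dd t}|U_t-U_t'|^2\le\frac1h\,|U_t-U_t'|\,\big(|x-y|-|U_t-U'_t|\big),
\]
so $|U_t-U_t'|\le|x-y|$ at all times. Any weak limit point of the law of $(U_t,U'_t)$ as $t\to\infty$ is a suitable coupling.

For (H), let $\Lambda(\xi):=\log\int e^{\langle\xi,u\rangle}Q^V(y,\dd u)$. Its Hessian at $\xi$ is the covariance matrix of $Q^V(y+h\xi,\cdot)$, so $\Lambda-\frac h2|\cdot|^2$ is concave, and it vanishes at $0$. With $\xi=(x-y)/h$ and $q=p/(p-1)$, it follows that
\[
\log\int\Big(\frac{\dd Q^V(x,\cdot)}{\dd Q^V(y,\cdot)}\Big)^q\dd Q^V(y,\cdot)=\Lambda(q\xi)-q\Lambda(\xi)\le q(q-1)\frac{|x-y|^2}{2h}.
\]
H\"older's inequality now gives \eqref{eq:H}, because $p(q-1)=q$.

Finally, for $g\in\mathcal A$, the function $Q^Vg$ is smooth, being a ratio of Laplace transforms. Its gradient is bounded by (C).
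\end{proof}

\begin{lemma}[Composition]\label{lm:comp}
If $Q_i$ is $\sigma_i$-regular and preserves $\mathcal A$ for $i=1,2$, then $Q_1Q_2$ is $(\sigma_1+\sigma_2)$-regular and preserves $\mathcal A$.
\end{lemma}

\begin{proof}
Property (C) is obtained by applying the two couplings in turn.

For (H), put $q=p/(p-1)$ and let $m$ be a point of the segment $[x,y]$. Couple $M\sim Q_1(m,\cdot)$ and $Y\sim Q_1(y,\cdot)$ so that $|M-Y|\le|m-y|$. By (H) for $Q_1$ and then for $Q_2$,
\[
\big(Q_1Q_2g(x)\big)^p\le e^{\frac{q|x-m|^2}{2\sigma_1}}\,\mathbb E\big[(Q_2g(M))^p\big]
\le e^{\frac{q|x-m|^2}{2\sigma_1}+\frac{q|m-y|^2}{2\sigma_2}}\,\mathbb E\big[Q_2(g^p)(Y)\big].
\]
The best choice of $m$ makes the exponent equal to $q|x-y|^2/(2\sigma_1+2\sigma_2)$.

For (B), let $g\in\mathcal A$. Property (C) and dominated convergence give $|\nabla Q_2g|\le Q_2|\nabla g|$. Using (B) for $Q_2$ and then Minkowski's inequality,
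\begin{align*}
\sqrt{I(Q_2g)^2+\sigma_1|\nabla Q_2g|^2}
&\le\sqrt{\Big(Q_2\sqrt{I(g)^2+\sigma_2|\nabla g|^2}\Big)^2+\sigma_1\big(Q_2|\nabla g|\big)^2}\\
&\le Q_2\sqrt{I(g)^2+(\sigma_1+\sigma_2)|\nabla g|^2}.
\end{align*}
Apply $Q_1$ to both sides and use (B) for $Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{co:profile} for the two chains]
One step of the Proximal Sampler is $Q^0Q^V$, which is $2h$-regular by the two lemmas. For LMC, the kernel $x\mapsto\gamma_{x,2h}$ is $2h$-regular by Lemma~\ref{lm:step}. It remains so, and still preserves $\mathcal A$, when $x$ is replaced by $x-h\nabla V(x)$, because this map is $C^1$ and $1$-Lipschitz. In both cases, Lemma~\ref{lm:comp} shows that $P_{kh}$ is $2kh$-regular, so Section~\ref{sec:LD} applies.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rk:large}]
The estimate \eqref{eq:master} holds for any positive $C\ge\cp(\pi)$. Take $C=\cp(\pi)\vee\frac h{k+1}$, $\alpha=1-\eps$, $\beta=\eps$ and $\eta=\eps/8$, and write $\ell=\log(1/\eps)$. Then $w\le K\sqrt{Ckh\ell}$, whence
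\[
w\le K\sqrt{\cp(\pi)kh\ell}+Kh\sqrt\ell\qquad\text{and}\qquad w/C\le K(k+1)\sqrt\ell .
\]
Substitute these in $\mathcal T(w,\eta)$, using $\sqrt{Cw\ell}\le w+C\ell$ and $C\le\cp(\pi)+h$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Set $m:=n^{1/8}$, $S_t:=X_0-t+\sqrt2B_t$ and $\tau:=\inf\{t\in\T:S_t\le m\}$. We first construct a Markovian coupling of $X$ and $S$ such that, with probability $1-o(1)$,
\begin{equation}\label{eq:couple}
|X_t-S_t|\le1\qquad\text{for all }t\in\T\text{ with }t\le\tau\wedge2n .
\end{equation}
For the diffusion, use the same Brownian motion. Since $0\le1-V'(x)\le2e^{-x}$, we have $0\le X_t-S_t\le2te^{-m}$ for $t\le\tau$, which proves \eqref{eq:couple}.

For the Proximal Sampler, $Q^V(y,\cdot)$ is the law $\gamma_{y-h,h}$ reweighted by $(1+e^{-x})^{-2}\in[1-2e^{-x},1]$. These two measures are therefore within total-variation distance $2\int e^{-x}\gamma_{y-h,h}(\dd x)=2e^{3h/2-y}$. Averaging over $y\sim\gamma_{x,h}$ gives
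\[
\TV\big(P_h(x,\cdot),\gamma_{x-h,2h}\big)\le2e^{2h-x}.
\]
With a maximal coupling at each step, $X$ and $S$ agree up to time $\tau\wedge2n$, except with probability $O(ne^{-m})$. This proves \eqref{eq:couple} in both cases.

Next, by time reversal, $S_t-\min_{u\le t}S_u$ is stochastically dominated by the finite random variable $\sup_{u\ge0}(\sqrt2B_u-u)$. Also, $S_{t_n}/\sqrt n$ converges in law to $Y+\sqrt2Z-c$, which has no atom. Consequently,
\begin{equation}\label{eq:tau}
\PP(\tau>t_n)\longrightarrow\PP(Y+\sqrt2Z>c).
\end{equation}
Testing with the set $[m-1,\infty)$ and using \eqref{eq:couple}, we get $\dtv(t_n)\ge\PP(\tau>t_n)-o(1)$.

For the upper bound, note that with probability $1-o(1)$ we have $X_0>m$ and, in the discrete case, no increment of $S$ before time $2n$ exceeds $m$ in absolute value. Hence $\PP(\tau\le2n,\,|X_\tau|>m+1)\to0$. Choose $s_n\in\T$ with $s_n\sim n^{1/3}$. For $|x|\le m+1$ and $s\ge s_n$, Lemma~\ref{lm:harnack}(i) gives
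\[
\TV(P_s(x,\cdot),\pi)\le\frac1{\sqrt{2s_n}}\int|x-y|\,\pi(\dd y)=o(1),
\]
uniformly in $x$ and $s$. By the strong Markov property at time $\tau$, we obtain $\dtv(t_n)\le\PP(\tau>t_n-s_n)+o(1)$. It remains to apply \eqref{eq:tau} to the sequence $t_n-s_n$.
\end{proof}

\subsection{Non-convex potentials}

As in \cite{Sal25}, we apply the Poincar\'e inequality of $\mu_t$ to a function of the density $\dd\mu_t/\dd\pi$. We replace the entropy by a bounded functional, tuned so that the Poincar\'e inequalities of $\mu_t$ and $\pi$ contribute equally. The last step is the truncation argument of \cite[Lemma 7]{Sal23}.

\begin{proof}[Proof of Theorem~\ref{th:nonconvex}]
We may assume that $C_\star<\infty$. The diffusion is reversible with respect to a finite measure and does not explode. For $t>0$, the density $f=f_t:=\dd\mu_t/\dd\pi$ is a positive classical solution of $\partial_tf=\Delta f-\nabla V\cdot\nabla f$. Put $C=\cp(\pi)$ and
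\[
a:=\frac12\sqrt{\frac C{C_\star}}\le\frac12,\qquad\kappa:=\frac{16}\eps,\qquad\psi(r):=\frac{r^a}{r^a+\kappa},\qquad G(r):=r(1-\psi(r)).
\]
From $r\psi'=a\psi(1-\psi)$ we compute
\[
G'=(1-\psi)(1-a\psi),\qquad-rG''=a\psi(1-\psi)\big(1+a(1-2\psi)\big)\ge\frac a2\,\psi(1-\psi).
\]
Below, $\psi$ stands for $\psi(f_t)$ inside integrals. Define
\[
N(t):=\int G(f_t)\,\dd\pi=1-\int\psi\,\dd\mu_t,\qquad D(t):=\int\psi(1-\psi)|\nabla\log f_t|^2\,\dd\mu_t .
\]

\emph{Step 1: dissipation.} For a smooth compactly supported $\chi$, integration by parts and Young's inequality give
\[
\frac{\dd}{\dd t}\int\chi^2G(f)\,\dd\pi\ge\frac12\int\chi^2|G''(f)|\,|\nabla f|^2\dd\pi-2\int|\nabla\chi|^2\frac{G'(f)^2}{|G''(f)|}\,\dd\pi .
\]
Here $G'(r)^2/|G''(r)|\le2\kappa r^{1-a}/a$, and $\int f^{1-a}\dd\pi\le1$. Integrating in time and letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$, we find
\begin{equation}\label{eq:diss}
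N(t)-N(s)\ge\frac a4\int_s^tD(u)\,\dd u\qquad(0<s<t).
\end{equation}

\emph{Step 2: the two Poincar\'e inequalities.} Let $t>0$ belong to $[\tmix(1-\eps),\tmix(\eps)]$, and set $k:=\sqrt{f\psi(1-\psi)}$. We have the identity
\[
N(1-N)=\Var_{\mu_t}(\psi)+\int k^2\,\dd\pi .
\]
The Poincar\'e inequality for $\mu_t$ bounds the first term by $C_\star a^2D/4=CD/16$. For the second, note that $\nabla k=\frac k2(1+a(1-2\psi))\nabla\log f$, so $\int|\nabla k|^2\dd\pi\le\frac9{16}D$. Moreover, $\pi(k)\le\kappa^{-1/2}\int f^{(1+a)/2}\dd\pi\le\kappa^{-1/2}$. The Poincar\'e inequality for $\pi$ now gives
\begin{equation}\label{eq:static}
N(1-N)\le CD+1/\kappa .
\end{equation}

\emph{Step 3: logistic growth.} Put $t_0:=\tmix(1-\eps)$ and
\[
s_1:=\frac{16C}a\log\frac4\eps=32\sqrt{CC_\star}\,\log\frac4\eps .
\]
We may assume that $\tmix(\eps)>t_0+s_1$. Since $G(r)\ge\frac12(r\wedge1)$, we have $N(t)\ge\frac12(1-\dtv(t))\ge\eps/2$ for $t>t_0$. As long as $N\le1-\eps/4$, we thus have $N(1-N)\ge\eps/8=2/\kappa$. By \eqref{eq:diss} and \eqref{eq:static}, the non-decreasing function $\log\frac N{1-N}$ then has derivative at least $a/(8C)$ almost everywhere. It starts above $-\log(4/\eps)$, and it is below $\log(4/\eps)$ while $N\le1-\eps/4$. Hence $N(t_1)\ge1-\eps/4$ at time $t_1:=t_0+s_1$.

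\emph{Step 4: truncation.} Let $M:=\kappa^{1/a}$. Since $\psi\ge\frac12$ on $[M,\infty)$, Step 3 gives $\mu_{t_1}(f_{t_1}>M)\le\eps/2$. For Borel $g\colon\R^d\to[0,1]$, the Cauchy--Schwarz inequality and the spectral gap yield
\[
\mu_{t_1+s}(g)-\pi(g)\le\frac\eps2+\sqrt M\,\|P_sg-\pi(g)\|_{L^2(\pi)}\le\frac\eps2+\frac{\sqrt M}2\,e^{-s/C}.
\]
The right-hand side equals $\eps$ for
\[
s=\sqrt{CC_\star}\,\log\frac{16}\eps+C\log\frac1\eps\le3\sqrt{CC_\star}\,\log\frac4\eps .
\]
Therefore $\wmix(\eps)\le s_1+s\le35\sqrt{CC_\star}\log(4/\eps)$.
\end{proof}

\end{document}
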